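\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ko}{\mathcal K_o^n}
\newcommand{\Ke}{\mathcal K_e^n}
\newcommand{\Haus}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\left\langle #1\right\rangle_{\!\sigma}}
\newcommand{\nr}[1]{\|#1\|_{p,K}}

\begin{document}

\title[Affine surface area and capacity]{The Optimal Order in the $L_p$-Integral Affine Surface Area--Capacity Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Zhang showed that the $L_p$-integral affine surface area of a convex body can exceed its normalized $L_p$-variational capacity. We determine the size of the largest ratio $\Lambda_{n,p}$ of these quantities over origin-symmetric bodies. For each fixed $p>1$ it has exact order $n^{(p-1)/2}$. As $p\to\infty$ we find its exact exponential rate, uniformly in $n>p$. Throughout the range $1<p<n$, its logarithm is comparable to $(p-1)\log\frac{en}{p-1}$ with universal constants. The same number is the best constant in the analytic inequality for $L_p$-convexified level sets.
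\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$, $n\ge2$, with unit ball $B^n$, unit sphere $\Sph^{n-1}$ and volume $V$, and we put $\omega_n=V(B^n)$. The class of convex bodies with the origin as an interior point is $\Ko$, and its origin-symmetric members form $\Ke$. We write $h_K$, $S_K$ and $S(K)$ for the support function, the surface area measure and the surface area of $K$. The $L_p$-surface area measure is $dS_p(K,\cdot)=h_K^{1-p}\,dS_K$, and its total mass is $S_p(K)$. The mean of a function $q$ over $\Sph^{n-1}$ is $\avg q$.

For $K\in\Ko$ and $p\ge1$, set
\[
\nr x=\Big(\int_{\Sph^{n-1}}|x\cdot v|^p\,dS_p(K,v)\Big)^{1/p},
\qquad m_{n,p}=\avg{|u_1|^p}.
\]
With the normalization of Ludwig--Xiao--Zhang \cite{LXZ}, the $L_p$-integral affine surface area is
\[
\Phi_p(K)=m_{n,p}^{-1}\avg{\nr u^{-n}}^{-p/n}.
\]
For $1<p<n$, the $L_p$-variational capacity and its normalizing constant are
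\[
C_p(K)=\inf\Big\{\int_{\R^n}|\nabla f|^p\,dx: f\in C_0^\infty(\R^n),\ f\ge\mathbf 1_K\Big\},
\qquad \gamma_{n,p}=\Big(\frac{p-1}{n-p}\Big)^{p-1}.
\]
Both $\Phi_p(K)$ and $\gamma_{n,p}C_p(K)$ are at most $S_p(K)$; see \cite{LXZ}. They also share a lower bound:
\begin{equation}\label{eq:iso}
\Phi_p(K)\ge n\omega_n^{p/n}V(K)^{1-p/n},\qquad
\gamma_{n,p}C_p(K)\ge n\omega_n^{p/n}V(K)^{1-p/n}.
\end{equation}
The first is the $L_p$ Petty projection inequality \cite{LYZ}. It holds for every $p>1$, with equality only for origin-symmetric ellipsoids. The second is Maz'ya's isocapacitary inequality \cite{Mazya}.

Ludwig, Xiao and Zhang asked whether the geometric inequality
\begin{equation}\label{eq:geo}
\Phi_p(K)\le\Lambda\,\gamma_{n,p}C_p(K)
\end{equation}
and the analytic inequality
\begin{equation}\label{eq:ana}
\int_0^\infty\Phi_p(\langle f\rangle_t)\,dt\le\Lambda\,\gamma_{n,p}\int_0^\infty C_p(\langle f\rangle_t)\,dt,
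\qquad f\in C_0^\infty(\R^n),
\end{equation}
hold with $\Lambda=1$, as they do for $p=1$. Here $\langle f\rangle_t$ is the $L_p$ convexification of the level set $\{|f|\ge t\}$, recalled in Section~\ref{sec:pre}. Feng and Zhang gave the answer by perturbing the ball with spherical harmonics.

\medskip
\noindent\textbf{Theorem.} \cite[Theorem 1.1]{FZ} \textit{Let $1<p<n$. With $\Lambda=1$, inequality \eqref{eq:geo} fails for some smooth $K\in\Ke$, and \eqref{eq:ana} fails for some $f$.}
\medskip

Their perturbation argument does not measure the failure. In particular, it leaves open whether a constant independent of the dimension would repair the inequalities. Related results compare each functional with a third quantity. Sharp upper bounds for $\Phi_p$ on $\Ke$ in terms of volume are due to Lutwak--Yang--Zhang \cite{LYZ2} for $p=2$ and to Li--Huang \cite{LH} for $p=1$. Xiao \cite{Xiao} bounded $C_p$ from below by surface area. For comparisons with the affine $p$-capacity, see \cite{HY,MS}.

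\medskip
\noindent\textbf{Question.} \textit{How large is the best constant in \eqref{eq:geo} and \eqref{eq:ana}?}
\medskip

To state our answer, put
\[
Q_p(K)=\frac{\Phi_p(K)}{\gamma_{n,p}C_p(K)},\qquad
\Lambda_{n,p}=\sup_{K\in\Ke}Q_p(K),\qquad
\Theta_{n,p}=\frac1{\sqrt n}\Big(1+\frac np\Big)^{p/2}\Big(1+\frac pn\Big)^{n/2}.
\]

\begin{theorem}\label{thm:main}
There are universal constants $c,C>0$ such that the following hold for all $n\ge2$ and $1<p<n$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $e^{-Cp^{7/8}}\,\Theta_{n,p}\le\Lambda_{n,p}\le Cp\,\Theta_{n,p}$.
\item $\displaystyle c\,(p-1)\log\frac{en}{p-1}\le\log\Lambda_{n,p}\le C\,(p-1)\log\frac{en}{p-1}$.
\item The supremum $\Lambda_{n,p}$ is attained, and it is the best constant in \eqref{eq:ana}.
\item If $K$ has its centroid at the origin, then $Q_p(K)\le e\,(2n)^{(p-1)/2}$. On the whole class $\Ko$, the ratio $Q_p$ is unbounded.
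\end{enumerate}
\end{theorem}

For fixed $p$, part (i) gives
\[
c(p)\,n^{(p-1)/2}\le\Lambda_{n,p}\le C(p)\,n^{(p-1)/2},
\]
with universal constants when $p\le2$. By (iv), the optimal order is the same for bodies that are only centered. Part (i) also shows that $(\Lambda_{n,p}/\Theta_{n,p})^{1/p}\to1$ as $p\to\infty$, uniformly in $n>p$. For instance,
\[
\Lambda_{n,p}^{2/n}\longrightarrow (1+t)^{1+t}\,t^{-t}\qquad\text{if } n\to\infty,\ p/n\to t\in(0,1].
\]
Part (ii) covers the remaining end of the range: for fixed $n$ and $p\to1$, the excess $\Lambda_{n,p}-1$ has exact order $(p-1)\log\frac1{p-1}$.

We do not determine the exact value of $\Lambda_{n,p}$, and we do not claim that the factors $p$ and $e^{-Cp^{7/8}}$ in (i) are optimal. The theorem of Feng and Zhang is used once, in (ii), for bounded $n$ and $p$ bounded away from $1$.

The upper bound in (i) combines the level-set method of P\'olya--Szeg\H o and Xiao \cite{Xiao} with a log-concavity principle from Fradelizi--Madiman--Wang \cite{FMW}. The lower bound starts from an idea of Alon--Klartag \cite{AK}, who used level sets of a product function to find convex subsets of the cube with small surface area relative to volume. We work in a product of balls and truncate so that flat faces appear.

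\textit{Organization of the paper.} Section~\ref{sec:pre} records the known results that we use. Sections~\ref{sec:i} and~\ref{sec:ii} prove (i) and (ii). Section~\ref{sec:iii} proves (iii) and (iv), using an explicit family given in the appendix.

\section{Preliminaries}\label{sec:pre}

Our reference for convex geometry is \cite{Schneider}. The letters $c,C$ denote positive universal constants that may change from line to line. We abbreviate
\[
m=m_{n,p},\qquad \mu=\frac{n-p}{p-1},\qquad \gamma=\gamma_{n,p}=\mu^{1-p}.
\]

Let $L_K$ be the unit ball of $\nr\cdot$. Polar coordinates and Fubini's theorem give
\begin{equation}\label{eq:Phi}
m\,\Phi_p(K)=\big(\omega_n/V(L_K)\big)^{p/n},\qquad \avg{\nr u^p}=m\,S_p(K).
\end{equation}
The ratio $Q_p$ is dilation invariant and continuous on $\Ko$, and $Q_p(B^n)=1$.

We have $m_{d,p}=\Gamma(\frac d2)\Gamma(\frac{p+1}2)/(\sqrt\pi\,\Gamma(\frac{d+p}2))$. This decreases in $d$ and in $p$, and
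\[
m_{1,p}=1,\qquad m_{n,2}=\frac1n,\qquad m_{d+2,p}=\frac d{d+p}\,m_{d,p}.
\]
These facts and Stirling's formula yield, for $k\ge1$ and $1<p<n$,
\begin{equation}\label{eq:m}
m_{k+1,p}\ge(1+p)^{-k},\qquad c\,\Theta_{n,p}\le\frac1{\sqrt n\,m}\le C\,\Theta_{n,p}.
\end{equation}

Note that $\int h_K^p\,dS_p(K,\cdot)=nV(K)$ and $\int h_K^{p-1}\,dS_p(K,\cdot)=S(K)$. Lutwak \cite{Lutwak} proved that
\begin{equation}\label{eq:Mink}
\int h_L^p\,dS_p(K,\cdot)\ge nV(K)^{1-p/n}V(L)^{p/n},\qquad K,L\in\Ko.
\end{equation}
He also proved that, for $1<p\ne n$, every even finite measure not concentrated on a great subsphere is $S_p(K,\cdot)$ for a unique $K\in\Ke$. At a regular nonempty level $t$ of $|f|$, the body $\langle f\rangle_t\in\Ke$ is defined in \cite{LXZ} by
\[
\int\phi\,dS_p(\langle f\rangle_t,\cdot)=\int_{\{|f|=t\}}\phi\Big(\frac{\nabla f}{|\nabla f|}\Big)|\nabla f|^{p-1}\,d\Haus^{n-1}
\qquad\text{for even }\phi\in C(\Sph^{n-1}).
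\]

Let $P$ be a probability measure with density at most $1/W$, and let $\|\cdot\|$ be a norm with unit ball $L$. For $q>0$, the $q$-th moment of the norm is smallest when $P$ is uniform on a dilate of $L$ of volume $W$. Hence
\begin{equation}\label{eq:bath}
\int\|x\|^q\,dP(x)\ge\frac n{n+q}\Big(\frac W{V(L)}\Big)^{q/n}.
\end{equation}
Marginals and convolutions of log-concave functions are log-concave. A real random variable $\xi$ with log-concave density $q$ satisfies
\begin{equation}\label{eq:var}
\tfrac1{12}\le\|q\|_\infty^2\operatorname{Var}\xi\le1;
\end{equation}
see \cite{BC}.

By truncation and mollification, the test functions for $C_p(K)$ may include all locally Lipschitz functions that equal $1$ on $K$ and tend to $0$ at infinity. If $K$ is a smooth convex body, there is a continuous minimizer $u$ of the energy, equal to $1$ on $K$ and vanishing at infinity. Outside $K$ it is smooth and $p$-harmonic, with $0<u<1$ and $\nabla u\ne0$. The sets $E_t=\{u\ge t\}$ are convex, and
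\begin{equation}\label{eq:flux}
\int_{\partial E_t}|\nabla u|^{p-1}\,d\Haus^{n-1}=C_p(K),\qquad C_p(E_t)=t^{1-p}C_p(K),\qquad 0<t<1.
\end{equation}
See \cite{Lewis} and \cite[Section 2]{Xiao}. We also use the following consequence of \cite[Theorem 2.1]{Xiao}, valid for every convex body:
\begin{equation}\label{eq:Xiao}
\gamma C_p(K)\ge\Big(\frac{p-1}p\Big)^{p-1}n\omega_n\Big(\frac{S(K)}{n\omega_n}\Big)^{\frac{n-p}{n-1}}.
\end{equation}

The next estimate comes from the classical method of parallel sets; compare \cite{vdBG}. We give the proof because we will modify its test function.

\begin{lemma}\label{lem:par}
Every convex body $K$ satisfies $\gamma C_p(K)\le S(K)^p/(nV(K))^{p-1}$.
\end{lemma}

\begin{proof}
Put $a=nV(K)/S(K)$. By the Aleksandrov--Fenchel inequalities, the quermassintegrals satisfy $W_{i+1}\le W_1a^{-i}$. Steiner's formula then gives $S(K+tB^n)\le S(K)(1+t/a)^{n-1}$. Since $p(\mu+1)=\mu+n$, the function $u_0=(1+\operatorname{dist}(\cdot,K)/a)^{-\mu}$ satisfies
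\[
\int|\nabla u_0|^p\,dx\le S(K)\Big(\frac\mu a\Big)^p\int_0^\infty\Big(1+\frac ta\Big)^{-\mu-1}dt=S(K)\Big(\frac\mu a\Big)^{p-1}.\qedhere
\]
\end{proof}

\section{Proof of (i) in Theorem \ref{thm:main}}\label{sec:i}

We begin with two upper bounds for $\Phi_p$.

\begin{lemma}\label{lem:test}
Let $K\in\Ke$, $r>0$ and $W_r=\int_Ke^{-|x|^2/(2r^2)}dx$. Then
\begin{align}
m\Phi_p(K)&\le\frac2p\,n\omega_n^{p/n}V(K)^{1-p/n},\label{eq:U1}\\
m\Phi_p(K)&\le\frac{4r}p\,S(K)\Big(\frac{\omega_n}{W_r}\Big)^{p/n}.\label{eq:U2}
\end{align}
\end{lemma}

\begin{proof}
Let $X$ be a random point of $K$ with an even log-concave density bounded by $1/W$. By \eqref{eq:Phi} and \eqref{eq:bath},
\[
m\Phi_p(K)\le2\Big(\frac{\omega_n}W\Big)^{p/n}\int\E|X\cdot v|^p\,dS_p(K,v).
\]
The density of $X\cdot v$ is even and unimodal, so it is a mixture of uniform densities on intervals $[-t,t]$ with $t\le h_K(v)$. Therefore
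\[
\E|X\cdot v|^p\le\frac{h_K(v)^p}{p+1},\qquad
\E|X\cdot v|^p\le\frac{2h_K(v)^{p-1}}{p+1}\,\E|X\cdot v|.
\]
For $X$ uniform on $K$, the first estimate gives \eqref{eq:U1}. Now give $X$ the density $W_r^{-1}e^{-|x|^2/(2r^2)}\mathbf 1_K$. The Brascamp--Lieb variance inequality \cite{BL} gives $\E(X\cdot v)^2\le r^2$, and the second estimate yields \eqref{eq:U2}.
\end{proof}

To apply \eqref{eq:U2}, we show that a body of small capacity has a large intersection with a ball. This takes two steps.

\begin{lemma}\label{lem:level}
Let $K$ be a smooth convex body. There is a convex body $E\supset K$ such that, with $a=nV(E)/S(E)$,
\[
\gamma C_p(K)\ge\frac1{2e}\,S(K)\,a^{1-p},\qquad C_p(E)\le(2p)^{p-1}C_p(K).
\]
\end{lemma}

\begin{proof}
Let $E$ maximize $nV(E_t)/S(E_t)$ over $\frac1{2p}\le t\le1$, where $E_1=K$. The second assertion follows from \eqref{eq:flux}.

Put $v(t)=V(E_t)$ and $p'=p/(p-1)$. For $\frac1{2p}\le t<1$, H\"older's inequality, the coarea formula and \eqref{eq:flux} give
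\[
\max\{S(K),nv(t)/a\}^{p'}\le S(E_t)^{p'}\le C_p(K)^{\frac1{p-1}}\,(-v'(t)).
\]
Dividing by the left side and integrating, we obtain
\[
1-\frac1{2p}\le C_p(K)^{\frac1{p-1}}\int_0^\infty\max\{S(K),nv/a\}^{-p'}dv
=\frac{pa}n\Big(\frac{C_p(K)}{S(K)}\Big)^{\frac1{p-1}}.
\]
It remains to use $(1-\frac1{2p})^{p-1}\ge\frac12$ and $\gamma(n/p)^{p-1}\ge(1-\frac1p)^{p-1}\ge e^{-1}$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $K\in\Ke$, let $E\supset K$ be a convex body, and put $a=nV(E)/S(E)$. For $s>0$ and $\frac1n\le\beta\le\frac12$,
\[
V(K\cap sB^n)\ge\omega_n\Big(\frac{as}{a+s}\Big)^ne^{-n\beta}\Big(\frac{V(K)}{V(E)}\Big)^{1/\beta}.
\]
\end{lemma}

\begin{proof}
Put $b=as/(a+s)$ and $v_E(z)=V(E\cap(z+sB^n))$, and define $v_K$ in the same way. Both functions are log-concave, and $\int v_E=V(E)V(sB^n)$. Apply the isoperimetric inequality to $E\cap(z+sB^n)$ and integrate in $z$:
\[
n\omega_n^{1/n}\int v_E^{1-1/n}\le S(E)V(sB^n)+V(E)S(sB^n)=\frac nb\int v_E.
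\]
As in \cite{FMW}, the function
\[
H(\alpha)=\alpha^n\int v_E(z)^\alpha\,dz=\int v_E(y/\alpha)^\alpha\,dy
\]
is log-concave for $\alpha>0$, because the last integrand is jointly log-concave in $(y,\alpha)$. Since $\beta\ge1/n$, it follows that
\[
\frac{H(1-\beta)}{H(1)}\le\Big(\frac{H(1-1/n)}{H(1)}\Big)^{n\beta}\le e^{-n\beta}(\omega_nb^n)^{-\beta}.
\]
The function $v_K$ is even and log-concave, so it is largest at $0$. Also $v_K\le v_E$, and hence $v_K\le v_K(0)^\beta v_E^{1-\beta}$. Using $(1-\beta)^{-1}\le e^{\beta+\beta^2}$, we conclude that
\[
\frac{V(K)}{V(E)}=\frac{\int v_K}{\int v_E}
\le\frac{v_K(0)^\beta}{(1-\beta)^{n}}\,\frac{H(1-\beta)}{H(1)}
\le\Big(\frac{v_K(0)}{\omega_nb^n}\Big)^\beta e^{n\beta^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:up}
Every $K\in\Ke$ satisfies $m\,Q_p(K)\le Cp/\sqrt n$.
\end{proposition}

\begin{proof}
By continuity, we may assume that $K$ is smooth. Define $\kappa\ge1$ by
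\[
\gamma C_p(K)=\kappa\,n\omega_n^{p/n}V(K)^{1-p/n}.
\]
By \eqref{eq:U1}, $mQ_p(K)\le2/(p\kappa)$. This suffices if $n<16$, if $p^4\ge n$, or if $\kappa\ge\sqrt n$. Assume that none of these holds; then $p\le n/2$.

Take $E$ and $a$ from Lemma~\ref{lem:level}, and put $D=\log(V(E)/V(K))$. The isocapacitary inequality for $E$ gives $e^{(1-p/n)D}\le(2p)^{p-1}\kappa$. Thus $D\le2p\log(2p)+\log n$, and so $p^2D\le Cn$.

Choose $s=pa$, $\beta=1/(2p)$ and $r=s\sqrt{p/n}$. Lemma~\ref{lem:local} gives
\[
W_r\ge e^{-n/(2p)}V(K\cap sB^n)\ge\omega_n\Big(\frac{pa}{p+1}\Big)^ne^{-n/p-2pD}.
\]
Hence $(\omega_n/W_r)^{p/n}\le Ca^{-p}$. By \eqref{eq:U2} and Lemma~\ref{lem:level},
\[
m\Phi_p(K)\le C\sqrt{p/n}\;S(K)\,a^{1-p}\le C\sqrt{p/n}\;\gamma C_p(K).\qedhere
\]
\end{proof}

For the lower bound we construct a body whose surface area is small relative to its volume, but which has substantial faces close to the origin.

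\begin{lemma}\label{lem:body}
There is a universal $C_0\ge4$ with the following property. Let $k\ge1$ be an integer, $n\ge C_0k^4$ and $N=\lfloor n/k\rfloor$. Write $\R^n=\R^{k_1}\times\dots\times\R^{k_N}$ with $k_j\in\{k,k+1\}$, and $x=(x_1,\dots,x_N)$ accordingly. Then there are $b_j\in(0,1)$ and a body $K\in\Ke$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item $K\subset\prod_jb_jB^{k_j}$, and $K$ is invariant under $O(k_1)\times\dots\times O(k_N)$;
\item $S(K)\le e^{6/\sqrt k}\,k\sqrt N\,V(K)$;
\item each face $F_j=\{x\in K:|x_j|=b_j\}$ has $\Haus^{n-1}(F_j)\ge V(K)/(2\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=k^{-1/2}$, $\alpha=1+\sqrt k$ and $\delta=n^{-1/2}$. For $d=k_j$, choose $b=b_j$, depending only on $d$, so that
\begin{equation}\label{eq:b}
b^{d-1}(1-b)^\alpha=\delta\int_0^br^{d-1}(1-r)^\alpha\,dr.
\end{equation}
This is possible by the intermediate value theorem. Put $\ell_j=-\alpha\log(1-b_j)$. If $b\le\frac12$, then $\ell_j\le\alpha\log2$. If $b\ge\frac12$, then \eqref{eq:b} gives $(1-b)^\alpha\ge\delta2^{-\alpha-d}/d$. In both cases,
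\begin{equation}\label{eq:ell}
\ell_j\le\log n+4k.
\end{equation}

On $P=\prod_jb_jB^{k_j}$ consider the convex function
\[
\psi(x)=-\alpha\sum_j\log(1-|x_j|).
\]
For $s>0$, the body $K_s=\{x\in P:\psi(x)\le s\}$ satisfies (a). Denote its faces by $F_j(s)$. We will select $s$ at random.

Let $X$ have density $e^{-\psi}/Z$ on $P$. Its blocks $X_j$ are independent, and by \eqref{eq:b} the density of $|X_j|$ at $b_j$ is $\delta$. Put $\xi_j=-\alpha\log(1-|X_j|)\in[0,\ell_j]$, and let $\xi_0$ be an independent standard exponential variable. The sum $\xi_0+\xi_1+\dots+\xi_N$ has density
\[
\pi(s)=e^{-s}V(K_s)/Z.
\]
Let $q_j$ be the density of the same sum with $\xi_j$ omitted. The same formula in the other $N-1$ blocks shows that
\begin{equation}\label{eq:face}
e^{-s}\Haus^{n-1}(F_j(s))/Z=\delta\,q_j(s-\ell_j).
\end{equation}

\emph{The surface area.} The coarea formula and \eqref{eq:face} give
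\[
\int_0^\infty\frac{S(K_s)}{V(K_s)}\,\pi(s)\,ds\le\E|\nabla\psi(X)|+N\delta.
\]
The mean of the increasing function $(1-|X_j|)^{-2}$ can only grow if $b_j$ is replaced by $1$. A beta integral therefore gives
\[
\alpha^2\,\E(1-|X_j|)^{-2}\le\frac\alpha{\alpha-1}(k_j+\alpha)(k_j+\alpha-1)\le(1+\eta)(1+3\eta)^2k^2.
\]
Summing over $j$, we get $\E|\nabla\psi(X)|\le e^{4\eta}k\sqrt N$. Also $N\delta\le\eta\sqrt N$. So the $\pi$-mean of $S(K_s)/V(K_s)$ is at most $e^{5\eta}k\sqrt N$. By Markov's inequality, $K_s$ satisfies (b) with $\pi$-probability at least $1-e^{-\eta}\ge\eta/2$.

\emph{The faces.} The density $g$ of $\xi_j$ is proportional to
\[
(1-e^{-t/\alpha})^{k_j-1}e^{-(1+1/\alpha)t},\qquad 0<t\le\ell_j.
\]
It is log-concave, with $g'\ge-\frac32g$ and $g(\ell_j)\le\delta\le\frac12$. Hence $g\le2$, and $\operatorname{Var}\xi_j\ge1/48$ by \eqref{eq:var}. Thus $q_j$ is log-concave with variance at least $N/48$, and \eqref{eq:var} gives $\|q_j\|_\infty\le7/\sqrt N$.

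A unimodal density has total variation equal to twice its supremum. Since $\pi(s)=\E\,q_j(s-\xi_j)$, it follows that
\[
\int|\pi(s)-q_j(s-\ell_j)|\,ds\le14\,\ell_j/\sqrt N.
\]
By \eqref{eq:face}, property (c) fails for $F_j(s)$ exactly when $q_j(s-\ell_j)<\pi(s)/2$. This event has $\pi$-probability at most $28\ell_j/\sqrt N$, and it depends on $j$ only through $k_j$. By \eqref{eq:ell}, property (c) therefore fails with probability at most $56(\log n+4k)/\sqrt N$.

If $C_0$ is large, then $n\ge C_0k^4$ implies $160k(\log n+4k)<\sqrt n$. Since $N\ge n/(2k)$, the last probability is less than $\eta/2$. Hence some $K_s$ satisfies both (b) and (c).
\end{proof}

\begin{proposition}\label{prop:low}
If $k\ge1$ is an integer and $n\ge C_0k^4$, then
\[
m\,\Lambda_{n,p}\ge\frac{e^{-6p/\sqrt k}}{2e\,(p+k+1)(1+p)^k\sqrt n}.
\]
\end{proposition}

\begin{proof}
Take $K$ from Lemma~\ref{lem:body}. At almost every $x\in F_j$, the outer normal is $x_j/b_j$ and the support function at that normal is $b_j\le1$. By (a), the normal is uniformly distributed on $\Sph^{k_j-1}$. Keeping only these faces and using (c), we find
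\[
\nr y^p\ge\tau\sum_j|y_j|^p,\qquad \tau=\frac{m_{k+1,p}V(K)}{2\sqrt n}.
\]
Integrating $\exp(-\sum_j|y_j|^p)$ shows that the body $U=\{y:\sum_j|y_j|^p\le1\}$ has volume
\[
V(U)=\frac{\prod_j\omega_{k_j}\Gamma(1+k_j/p)}{\Gamma(1+n/p)}.
\]
The inclusion $\prod_jB^{k_j}\subset\sqrt N\,B^n$ gives $\prod_j\omega_{k_j}\le N^{n/2}\omega_n$. Moreover, $(t/e)^t\le\Gamma(1+t)\le(1+t)^t$ for $t>0$. Hence \eqref{eq:Phi} yields
\[
m\Phi_p(K)\ge\tau\Big(\frac{\omega_n}{V(U)}\Big)^{p/n}\ge\frac{\tau\,n}{e\,(p+k+1)N^{p/2}}.
\]
On the other hand, Lemma~\ref{lem:par}, (b) and $kN\le n$ give
\[
\gamma C_p(K)\le nV(K)\,e^{6p/\sqrt k}N^{-p/2}.
\]
Divide the two estimates and use \eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of (i) in Theorem \ref{thm:main}]
The upper bound follows from Proposition~\ref{prop:up} and \eqref{eq:m}. If $n\ge C_0$, apply Proposition~\ref{prop:low} with $k=\max\{1,\lfloor(p/C_0)^{1/4}\rfloor\}$, which is allowed because $p<n$. It gives $\sqrt n\,m\Lambda_{n,p}\ge e^{-Cp^{7/8}}$, and \eqref{eq:m} gives the lower bound. If $n<C_0$, then $\Theta_{n,p}$ is bounded and $\Lambda_{n,p}\ge1$ suffices.
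\end{proof}

\section{Proof of (ii) in Theorem \ref{thm:main}}\label{sec:ii}

Throughout this section $\eps=p-1$. We first prove an upper bound that tends to $1$ as $p\to1$ and does not require symmetry.

\begin{lemma}\label{lem:cent}
If $K$ has its centroid at the origin, then $Q_p(K)\le(p/\eps)^{\eps}(2n)^{\eps/2}$.
\end{lemma}

\begin{proof}
Assume that $V(K)=\omega_n$. Let $\Sigma$ be the covariance matrix of the uniform measure on $K$, and put $A=\sqrt{(n+2)/n}\,\Sigma^{1/2}$. Kannan, Lov\'asz and Simonovits \cite[Theorem 4.1]{KLS} proved that $AB^n\subset K$, that is, $|Av|\le h_K(v)$. Applying \eqref{eq:bath} with $q=2$ to the norm $|\Sigma^{-1/2}x|$ gives $(\det A)^{1/n}\ge n^{-1/2}$.

For a positive definite matrix $T$, Jensen's inequality gives
\[
V(T^{-1}L_K)\ge\omega_n\avg{\nr{Tu}^p}^{-n/p}.
\]
By \eqref{eq:Phi}, this implies
\[
\Phi_p(K)\le(\det T)^{-p/n}\int|Tv|^p\,dS_p(K,v).
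\]
The choice $T=A$ yields $\Phi_p(K)\le n^{p/2}n\omega_n$. For unit vectors $v$, Jensen's inequality in an eigenbasis of $A$ gives $|A^{\eps/p}v|^p\le|Av|^\eps$. So the choice $T=A^{\eps/p}$ yields $\Phi_p(K)\le n^{\eps/2}S(K)$. Writing $\rho=S(K)/(n\omega_n)$, we obtain
\[
\frac{\Phi_p(K)}{n\omega_n}\le n^{\eps/2}\min\{\rho,\sqrt n\}\le n^{\eps/2}\rho^{\frac{n-p}{n-1}}n^{\frac\eps{2(n-1)}}.
\]
Now use \eqref{eq:Xiao} and $n^{1/(n-1)}\le2$.
\end{proof}

When $p$ is close to $1$, we need two further constructions. The first prescribes the $L_p$-surface area measure.

\begin{lemma}\label{lem:mid}
For all $n$ larger than a universal constant and all $n^{-18}\le\eps\le1$,
\[
\Lambda_{n,p}\ge4^{-\eps}\,\frac2{1+n^{-\eps/8}}.
\]
\end{lemma}

\begin{proof}
We use the standard net argument of \cite{FLM}. Choose $M=n^{42}$ independent uniform points $\theta_i\in\Sph^{n-1}$, and put $F(u)=M^{-1}\sum_i|u\cdot\theta_i|^p$. For a fixed unit vector $u$, Hoeffding's inequality shows that $F(u)<m-n^{-20}$ with probability at most $e^{-2n^2}$. The sphere has an $n^{-20}$-net with at most $(3n^{20})^n$ points, and $F$ is $2$-Lipschitz on it. Since $m\ge1/n$, for large $n$ we can fix the $\theta_i$ so that
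\[
F\ge m-3n^{-20}\ge(1-\eps)m\qquad\text{on }\Sph^{n-1}.
\]

Let $\lambda_0$ be the uniform probability measure on the sphere, and let $\lambda_1=\frac1{2M}\sum_i(\delta_{\theta_i}+\delta_{-\theta_i})$. Solving the even $L_p$-Minkowski problem and dilating, we obtain $K\in\Ke$ and $\tau>0$ with
\[
V(K)=\omega_n,\qquad S_p(K,\cdot)=\tau(\lambda_0+\lambda_1).
\]
Then $\nr u^p=\tau(m+F(u))$, so $\Phi_p(K)\ge\tau(2-\eps)$.

Put $I_j=\int h_K^p\,d\lambda_j$, so that $nV(K)=\tau(I_0+I_1)$. Urysohn's inequality gives $I_0\ge1$. To bound $I_1$, let
\[
L=\{z\in B^n:|z\cdot\theta_i|\le n^{-1/3}\text{ for all }i\}.
\]
The cap estimate $\lambda_0\{u_1\ge b\}\le e^{-nb^2/2}$ shows that $V(L)\ge\omega_n/2$ for large $n$. By \eqref{eq:Mink},
\[
I_0+I_1\le2^{p/n}\int h_L^p\,d(\lambda_0+\lambda_1)\le4^{1/n}(1+n^{-1/3}).
\]
Hence $I_1\le n^{-1/4}$ for large $n$. H\"older's inequality now gives
\[
S(K)\le\tau\big(I_0^{\eps/p}+I_1^{\eps/p}\big)\le\tau I_0^{\eps/p}(1+n^{-\eps/8}).
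\]
Since $nV(K)\ge\tau I_0$, Lemma~\ref{lem:par} yields
\[
\gamma C_p(K)\le\tau(1+n^{-\eps/8})^p\le\tau\,2^\eps(1+n^{-\eps/8}).
\]
The lemma follows because $2-\eps\ge2^{1-\eps}$.
\end{proof}

The second construction is a polytope close to the ball. Its facets lower the capacity more than they lower $\Phi_p$.

\begin{lemma}\label{lem:small}
There is a universal $\eps_0>0$ such that
\[
\log\Lambda_{n,p}\ge\frac{\eps}{100}\log\frac1\eps\qquad\text{whenever }\eps\le\min\{\eps_0,n^{-18}\}.
\]
\end{lemma}

\begin{proof}
Put $w=\eps^{1/3}$. Let $\mathcal N\subset\Sph^{n-1}$ be maximal among origin-symmetric sets with mutual distances at least $w$, and let
\[
K=\{x:x\cdot\theta\le1\text{ for all }\theta\in\mathcal N\}.
\]
Maximality gives $B^n\subset K\subset(1+w^2)B^n$. The facet with normal $\theta$ contains the $(n-1)$-ball of radius $w/2$ centered at $\theta$. Indeed, if $y\perp\theta$ and $\theta'\in\mathcal N$ makes an angle $\phi\in(0,\pi)$ with $\theta$, then $(\theta+y)\cdot\theta'\le1$ whenever $|y|\le\tan(\phi/2)$, and $\tan(\phi/2)\ge w/2$. All facets lie at distance $1$ from the origin. Thus $S_p(K,\cdot)=S_K$ and $S:=S(K)=nV(K)$.

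\emph{The affine surface area.} For unit $u$, the integral $\int|u\cdot v|\,dS_K(v)$ is twice the volume of a projection of $K$. It therefore lies between $2\omega_{n-1}$ and $2\omega_{n-1}(1+2nw^2)$. We have $2\omega_{n-1}\le S$, and $0\le t-t^p\le\eps$ on $[0,1]$. So $\nr u^p$ oscillates by at most $3nw^2S$ on the sphere. Its mean is $mS\ge S/n$. Hence
\[
\nr u^p=mS\,(1+y(u)),\qquad\avg y=0,\qquad|y|\le3n^2w^2\le\frac1{2n}.
\]
Taylor's formula gives $\avg{(1+y)^{-n/p}}\le1+Cn^6w^4\le1+C\eps$. Therefore
\begin{equation}\label{eq:smallPhi}
\Phi_p(K)\ge(1-C\eps)S.
\end{equation}

\emph{The capacity.} The function $u_0=(1+\operatorname{dist}(\cdot,K))^{-\mu}$ of Lemma~\ref{lem:par} has energy at most $\mu^{p-1}S$. For a facet $F$ with normal $\theta$, consider the prism $\{z+s\theta:z\in F,\ s\ge0\}$. These prisms have disjoint interiors. The energy of $u_0$ in the prism over $F$ is $J\Haus^{n-1}(F)$, where
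\[
J=\mu^p\int_0^\infty(1+t)^{-\mu-n}dt=\frac{\mu^p}{\mu+n-1}\ge\frac{\mu^{p-1}}2.
\]
Here we used $\mu\ge n/(4\eps)$. In each prism replace $u_0$ by
\[
u(z+s\theta)=\Big(1+\frac s{\ell(z)}\Big)^{-\mu},\qquad \ell(z)=1+\mu\sqrt\eps\,\operatorname{dist}(z,\partial F),
\]
where $\partial F$ is the relative boundary. The two functions agree on the boundary of the prism, so the new function is admissible.

Substitute $s=\ell(z)t$ and use $p\le2$. The new energy in the prism is at most
\[
\mu^p\int_0^\infty\frac{1+\eps\mu^2t^2}{(1+t)^{\mu+n}}\,dt\int_F\ell^{-\eps}\,dz
\le J(1+4\eps)\int_F\ell^{-\eps}\,dz,
\]
because $\int_0^\infty t^2(1+t)^{-q}dt=2/((q-1)(q-2)(q-3))$. The set $\theta+(1-\frac1n)(F-\theta)$ has at least $1/e$ of the area of $F$. On it $\operatorname{dist}(z,\partial F)\ge w/(2n)$, so $\ell\ge\eps^{-1/6}/8$. Elsewhere $\ell\ge1$. Put $\zeta=\eps\log(1/\eps)$. If $\eps_0$ is small enough, it follows that
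\[
(1+4\eps)\int_F\ell^{-\eps}\,dz\le\Big(1-\frac\zeta{25}\Big)\Haus^{n-1}(F).
\]
Summing the savings over all facets gives $\gamma C_p(K)\le(1-\zeta/50)S$. Combine this with \eqref{eq:smallPhi} and decrease $\eps_0$ if necessary.
\end{proof}

\begin{proof}[Proof of (ii) in Theorem \ref{thm:main}]
Put $G=\eps\log(en/\eps)$, and note that $G\ge\eps$. For $p\le2$, Lemma~\ref{lem:cent} gives $\log\Lambda_{n,p}\le G$. For $p\ge2$, part (i) gives $\log\Lambda_{n,p}\le Cp\log(en/p)\le CG$.

For the lower bound, observe that
\[
G\le3\eps\log\Big(1+\frac np\Big)+1,\qquad
\log\Theta_{n,p}\ge\frac\eps2\log\Big(1+\frac np\Big)-\frac12\log p.
\]
Since $p\le G+1$, part (i) gives $\log\Lambda_{n,p}\ge(G-1)/6-C(G+1)^{7/8}$. This is at least $G/12$ when $G$ exceeds a universal constant $G_0$.

Assume now that $G\le G_0$, and fix a large universal $n_0$ with $n_0^{-18}\le\eps_0$. If $\eps\le\min\{\eps_0,n^{-18}\}$, then $G\le2\eps\log(1/\eps)$ and Lemma~\ref{lem:small} applies. Two cases remain.

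Suppose that $n\ge n_0$ and $\eps\ge n^{-18}$. For $n_0$ large, $G\le G_0$ forces $\eps<1$, and hence $\eps\log n\le G_0$. The function $t\mapsto\log(2/(1+e^{-t/8}))$ is concave, vanishes at $0$ and is positive for $t>0$. It is therefore at least $ct$ on $[0,G_0]$. Lemma~\ref{lem:mid} gives $\log\Lambda_{n,p}\ge\eps(c\log n-\log4)$. This suffices for $n_0$ large, since $G\le20\eps\log n$.

Finally, suppose that $n<n_0$ and $\eps\ge n_0^{-18}$. It is enough to show, for each such $n$, that $\Lambda_{n,p}$ stays away from $1$. For fixed $K$, the function $p\mapsto C_p(K)$ is an infimum of continuous functions, and $p\mapsto\Phi_p(K)$ is continuous. So $p\mapsto\Lambda_{n,p}$ is lower semicontinuous. It exceeds $1$ everywhere by \cite[Theorem 1.1]{FZ}, and hence stays away from $1$ on compact subsets of $(1,n)$. At the endpoint $p\to n$, use the cube $I=[-1,1]^n\subset\sqrt n\,B^n$. We have $\gamma C_p(I)\le n\omega_nn^{(n-p)/2}$, so
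\[
\liminf_{p\to n}\Lambda_{n,p}\ge\frac{\Phi_n(I)}{n\omega_n}>1.
\]
The last inequality is the strict form of the first inequality in \eqref{eq:iso} at $p=n$.
\end{proof}

\section{Proof of (iii) and (iv) in Theorem \ref{thm:main}}\label{sec:iii}

\begin{proof}[Proof of (iii) in Theorem \ref{thm:main}]
Take a maximizing sequence $K_j\in\Ke$ with $V(K_j)=\omega_n$ and $Q_p(K_j)\ge1$. By \eqref{eq:U1}, the numbers $\Phi_p(K_j)$ are bounded, and hence so are the capacities. By \eqref{eq:Xiao}, the surface areas are bounded. The inradius of $K_j$ is at least $V(K_j)/S(K_j)$, so all $K_j$ contain a fixed ball about the origin. Having fixed volume, they are then uniformly bounded. Blaschke's selection theorem and the continuity of $Q_p$ give a maximizer.

The bodies $\langle f\rangle_t$ are origin-symmetric, so \eqref{eq:ana} holds with $\Lambda=\Lambda_{n,p}$. For the converse we use the transfer argument of \cite[Lemma 8]{LXZ} and \cite[Section 4]{FZ}. Let $K\in\Ke$ be smooth, with Minkowski functional $r_K$. Let $g$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $g'<0$ on $(1,2)$. Put $f=g\circ r_K$.

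On $\partial K$ we have $|\nabla r_K|=1/h_K(\nu_K)$, where $\nu_K$ is the outer unit normal. So at the level $t=g(s)$, $1<s<2$,
\[
S_p(\langle f\rangle_t,\cdot)=|g'(s)|^{p-1}s^{n-1}S_p(K,\cdot).
\]
Thus $\langle f\rangle_t$ is a dilate of $K$. By homogeneity, the two integrals in \eqref{eq:ana} are $A\Phi_p(K)$ and $AC_p(K)$, where $A=\int_1^2|g'(s)|^ps^{n-1}ds$. Hence every admissible $\Lambda$ is at least $Q_p(K)$. Smooth bodies are dense in $\Ke$, so $\Lambda\ge\Lambda_{n,p}$.
\end{proof}

\begin{proof}[Proof of (iv) in Theorem \ref{thm:main}]
The first assertion follows from Lemma~\ref{lem:cent}, since $(p/(p-1))^{p-1}\le e$. The second follows from the example in the appendix.
\end{proof}

\section*{Appendix: An explicit family without centering}

Let $I=[-1,1]^n$ and $I_\delta=[-\delta,2-\delta]^n$ for $0<\delta<1$. The body $I_\delta$ is a translate of $I$, so it has the same capacity. Its facets with normals $-e_1,\dots,-e_n$ lie at distance $\delta$ from the origin. Therefore
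\[
\|x\|_{p,I_\delta}^p\ge2^{n-1}\delta^{1-p}\sum_{i=1}^n|x_i|^p=\tfrac12\,\delta^{1-p}\|x\|_{p,I}^p.
\]
It follows that $Q_p(I_\delta)\ge\frac12\delta^{1-p}Q_p(I)$, which tends to infinity as $\delta\to0$.

\begin{thebibliography}{99}

\bibitem{AK} N. Alon and B. Klartag, \emph{Economical toric spines via Cheeger's inequality}, J. Topol. Anal. 1 (2009), 101--111.

\bibitem{vdBG} M. van den Berg and N. Gavitone, \emph{On functionals involving the $p$-capacity and the $q$-torsional rigidity}, arXiv:2412.06563.

\bibitem{BC} S. G. Bobkov and G. P. Chistyakov, \emph{On concentration functions of random variables}, J. Theoret. Probab. 28 (2015), 976--988.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

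\bibitem{FZ} Y. Feng and D. Zhang, \emph{$L_p$-integral affine surface area-variational capacity inequalities}, arXiv:2610.13957.

\bibitem{FLM} T. Figiel, J. Lindenstrauss and V. D. Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. 139 (1977), 53--94.

\bibitem{FMW} M. Fradelizi, M. Madiman and L. Wang, \emph{Optimal concentration of information content for log-concave densities}, High Dimensional Probability VII, Birkh\"auser, 2016, 45--60.

\bibitem{HY} H. Hong and D. Ye, \emph{Sharp geometric inequalities for the general $p$-affine capacity}, arXiv:1705.07482.

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, \emph{Isoperimetric problems for convex bodies and a localization lemma}, Discrete Comput. Geom. 13 (1995), 541--559.

\bibitem{Lewis} J. L. Lewis, \emph{Capacitary functions in convex rings}, Arch. Rational Mech. Anal. 66 (1977), 201--224.

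\bibitem{LH} A.-J. Li and Q. Huang, \emph{A sharp Zhang projection inequality for centrally symmetric convex bodies}, arXiv:2612.00606.

\bibitem{LXZ} M. Ludwig, J. Xiao and G. Zhang, \emph{Sharp convex Lorentz--Sobolev inequalities}, Math. Ann. 350 (2011), 169--197.

\bibitem{Lutwak} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory I: Mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993), 131--150.

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{$L_p$ affine isoperimetric inequalities}, J. Differential Geom. 56 (2000), 111--132.

\bibitem{LYZ2} E. Lutwak, D. Yang and G. Zhang, \emph{A new ellipsoid associated with convex bodies}, Duke Math. J. 104 (2000), 375--390.

\bibitem{MS} F. Mar\'in Sola, \emph{Affine variational functionals, isoperimetric problems and stability}, arXiv:2610.05403.

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

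\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Xiao} J. Xiao, \emph{$p$-capacity vs surface-area}, Adv. Math. 308 (2017), 1318--1336; arXiv:1506.03827.

\end{thebibliography}

\end{document}
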